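# Trigonometric multiplicative chaos by two moment inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Meyer located the kernel and the image of the trigonometric chaos operator on $\mathbb T^d$ and computed the dimension of the resulting random measures. We give a short proof of their theorems, for every dimension, every initial measure and general quasi-gaussian amplitudes. A moment of order $1+h$ is bounded by Hölder's inequality and a moment of order $1-h$ by Jensen's inequality. Only the joint law of the field at two points is computed.

**Keywords.** Multiplicative chaos, random Fourier series, fractional moments, Hausdorff dimension.

**MSC (2020).** 60G57, 60G42, 42A61, 28A78.

## 1. Introduction

Our starting point is the random series
$$\sum_{k\in\mathbb Z^d_+}\frac{Y_k}{|k|^{d/2}}\cos(k\cdot t+\omega_k),\qquad t\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d,$$
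where $d\ge1$ and $\mathbb Z^d_+$ contains exactly one of $k,-k$ for each nonzero $k\in\mathbb Z^d$. All the variables $Y_k,\omega_k$ are independent. The phases $\omega_k$ are uniform on $\mathbb T$. The real amplitudes $Y_k$ satisfy, for some constant $K$,
$$\mathbb EY_k^2=1,\qquad \mathbb EY_k^{2m}\le K^m m!\quad(m\ge1).\tag{1.1}$$
The basic example is $Y_k=1$.

Fix $\alpha\in\mathbb R$. Put $\alpha_k=\alpha|k|^{-d/2}$ and $\Lambda_n=\{k\in\mathbb Z_+^d:|k|_\infty\le2^n\}$ for $n\ge0$, and define
$$P_k(t)=\frac{e^{\alpha_kY_k\cos(k\cdot t+\omega_k)}}{\mathbb E\,e^{\alpha_kY_k\cos\omega_k}},\qquad Q_n(t)=\prod_{k\in\Lambda_n}P_k(t).$$
Measures on $\mathbb T^d$ are always finite, nonnegative and Borel. For any measure $\sigma$, the measures $Q_n\sigma=Q_n(t)\,d\sigma(t)$ almost surely converge weakly to a random measure $Q\sigma$ (cf. Lemma 2.1). Its mean is denoted by $\mathbb EQ\sigma$. The behavior of $Q$ is governed by the number
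$$\theta=\frac{\tau(d)\alpha^2}{4},\qquad\text{where }\ \tau(d)=\frac{\pi^{d/2}}{\Gamma(d/2)}.$$

Let $\mathcal R_\beta$ and $\mathcal S_\beta$ be the classes of measures that are regular and singular for the Riesz kernel of order $\beta>0$ (cf. §3.2). Put
$$\mathcal S_{\theta-}=\bigcup_{\beta<\theta}\mathcal S_\beta,\quad \mathcal S_{\theta+}=\bigcap_{\beta>\theta}\mathcal S_\beta,\quad \mathcal R_{\theta+}=\bigcup_{\beta>\theta}\mathcal R_\beta,\quad \mathcal R_{\theta-}=\bigcap_{\beta<\theta}\mathcal R_\beta.$$
The main theorem of Fan and Meyer [4, Theorem 1.3] reads as follows. We leave aside $\alpha=0$, where $Q$ is the identity.

**Theorem 1.1.** *For $\alpha\ne0$,*
$$\mathcal S_{\theta-}\subset\operatorname{Ker}\mathbb EQ\subset\mathcal S_{\theta+},\qquad \mathcal R_{\theta+}\subset\operatorname{Im}\mathbb EQ\subset\mathcal R_{\theta-}.$$
*Moreover $\mathbb EQ\sigma=\sigma$ for every $\sigma\in\mathcal R_{\theta+}$.*

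The same proof gives their dimension theorem [4, Theorem 1.2]. The lower and upper Hausdorff dimensions of a measure are
$$\dim_*\sigma=\inf\{\dim E:\sigma(E)>0\},\qquad\dim^*\sigma=\inf\{\dim E:\sigma(E^c)=0\}.$$
When they agree, their common value is $\dim\sigma$.

**Theorem 1.2.** *Let $\sigma\neq0$ be a measure on $\mathbb T^d$.*

1. *If $\dim^*\sigma<\theta$, then $Q\sigma=0$ a.s.*
2. *If $\dim_*\sigma>\theta$, then almost surely $Q\sigma\ne0$ and*
$$\dim_*\sigma-\theta\le\dim_*Q\sigma\le\dim^*Q\sigma\le\dim^*\sigma-\theta.$$

*In particular, $\dim Q\sigma=\dim\sigma-\theta$ a.s. whenever $\dim\sigma$ exists and exceeds $\theta$.*

Their application to partial sums [4, Theorem 1.1] is recovered in Theorem 7.1.

In [4], non-degeneracy is first treated in the $L^2$ range with the Peyrière measure. Following Kahane [9], the full range is then reached by repeatedly splitting the frequencies into independent chaos operators. Degeneracy comes from supremum estimates for random polynomials and a criterion of Kahane [10]. The upper bound on the dimension uses composition with an auxiliary chaos, and the correlation function on $\mathbb T^d$ is analyzed through the theta function.

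For Lebesgue measure, non-degeneracy was obtained earlier by Junnila [8], for more general fields and also for complex parameters. His proof develops Berestycki's truncation of thick points [2] and uses conditional second moments and chaining. Kim and Kriechbaum [12] couple a related Fourier chaos with a Gaussian one. Gorodetsky and Wong [6] treat the chaos of random Euler products without thick points, using a modified second moment and an approximate Girsanov theorem. For cascades on trees, the criterion in terms of $\dim_*$ and $\dim^*$ appears in Barral and Jin [1].

The present proof needs no splitting, truncation, coupling or supremum estimate. It starts from the identity
$$\mathbb E\,(Q_n\sigma(A))^{1\pm h}=\int_A\mathbb E\big[Q_n(t)\,(Q_n\sigma(A))^{\pm h}\big]\,d\sigma(t).$$
This is the familiar size-biasing of [11, 15]. Its combination with the subadditivity of $x^h$ is standard for branching processes [7]. For Gaussian chaos, size-biasing is used to bound moments in [14, §3.1] and potentials at a typical point in [5]. The use of moments of order less than one for degeneracy goes back to [11].

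The size-biased arguments just cited rely on branching or Gaussian structure to describe the field seen from the point $t$. Our contribution, in Lemmas 4.1 and 5.1, is that no such description is needed. For either sign, one convexity inequality reduces the integrand to a two-point function.

Sections 2 and 3 contain routine preliminaries. The two inequalities are proved in §4 and §5, and the theorems are deduced in §6. Section 7 treats the partial sums. Only textbook results are used without proof.

**Notation.** We use the distance $\|t\|=\frac1{2\pi}\min_{m\in\mathbb Z^d}|t-2\pi m|_\infty\in[0,\frac12]$, with closed balls $B(t,r)$. A dyadic cube of generation $n\ge0$ is the image $I$ in $\mathbb T^d$ of a set $2\pi2^{-n}(m+[0,1)^d)$ with $m\in\mathbb Z^d$, and we put $|I|=2^{-n}$. We write $u\ll v$ for $u\le Cv$, where $C$ may depend on fixed parameters but never on scales or points.

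## 2. General multiplicative chaos

We need a few facts from Kahane's general theory [10], and include their proofs.

**Lemma 2.1.** *Let $\sigma$ be a measure on $\mathbb T^d$.*

(a) *Almost surely $Q_n\sigma$ has a weak limit $Q\sigma$. Any other increasing exhaustion of $\mathbb Z^d_+$ by finite sets gives almost surely the same limit.*

(b) *$\mathbb EQ\sigma\le\sigma$.*

(c) *For each Borel set $A$, almost surely $Q(1_A\sigma)=1_AQ\sigma$, and so $Q_n\sigma(A)\to Q\sigma(A)$.*

(d) *The event $\{Q\sigma=0\}$ has probability $0$ or $1$.*

*Proof.* For continuous $\varphi\ge0$, the integrals $\int\varphi\,Q_n\,d\sigma$ form a nonnegative martingale. Convergence for a countable dense family of such $\varphi$, including $1$, gives the weak limit. Two exhaustions have subsequences that interlace to form a third, so their limits agree. This proves (a), and Fatou's lemma gives (b).

We have $Q\sigma=Q(1_A\sigma)+Q(1_{A^c}\sigma)$. By (b), the two terms are a.s. carried by $A$ and $A^c$ respectively, whence (c).

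Each $Q_m$ is continuous and strictly positive. Hence, for every $m$, we have $Q\sigma=0$ exactly when $\int(Q_n/Q_m)\,d\sigma\to0$ as $n\to\infty$. This is a tail event, and (d) follows. ∎

## 3. Trigonometric multiplicative chaos on $\mathbb T^d$

### 3.1. Two-point functions

The next lemma is the only computation with the weights needed for Theorems 1.1 and 1.2. Estimates of this kind also appear in [4] and [8].

**Lemma 3.1.** *Fix real numbers $a,b$ and put $p=a+b$. Then*
$$\mathbb E\big[Q_n(t)^aQ_n(s)^b\big]\ll2^{n\theta p(p-1)}\qquad\text{if }\ \|t-s\|\le2^{-n},\tag{3.1}$$
$$\mathbb E\Big[\frac{Q_n(t)\,Q_n(s)}{Q_j(t)\,Q_j(s)}\Big]\ll1\qquad\text{if }\ n\ge j\ \text{ and }\ \|t-s\|>2^{-j-1}.\tag{3.2}$$

*Proof.* By (1.1), uniformly in $k$ and for bounded $u$,
$$\log\mathbb E\,e^{uY_k\cos\omega_k}=\log\sum_{m\ge0}\frac{u^{2m}\,\mathbb EY_k^{2m}}{4^m\,m!^2}=\frac{u^2}4+O(u^4).$$
Put $x=t-s$. The variable $a\cos(k\cdot t+\omega_k)+b\cos(k\cdot s+\omega_k)$ has the law of $r\cos\omega_k$, where $r^2=p^2-2ab(1-\cos k\cdot x)$. Since $\sum\alpha_k^4<\infty$, we obtain, uniformly over finite sets $\Lambda\subset\mathbb Z^d_+$,
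$$\log\mathbb E\prod_{k\in\Lambda}P_k(t)^aP_k(s)^b=\frac{\alpha^2}4\sum_{k\in\Lambda}\frac{p(p-1)-2ab(1-\cos k\cdot x)}{|k|^d}+O(1).\tag{3.3}$$

On the unit cube centered at $k\neq 0$ we have $|y|^{-d}=|k|^{-d}+O(|k|^{-d-1})$. The unit sphere has area $2\tau(d)$, so comparison with an integral gives
$$\sum_{k\in\Lambda_n}|k|^{-d}=\tau(d)\,n\log2+O(1).$$
Also
$$0\le\sum_{k\in\Lambda_n}\frac{1-\cos k\cdot x}{|k|^d}\ll\|x\|^2\sum_{k\in\Lambda_n}|k|^{2-d}\ll4^n\|x\|^2.$$
Together with (3.3), these prove (3.1).

For (3.2), take $a=b=1$ and $\Lambda=\Lambda_n\setminus\Lambda_j$. The numerator in (3.3) becomes $2\cos k\cdot x$. Define on $\mathbb Z^d$
$$w_m(k)=|k|^{-d}\,1_{\{2^m<|k|_\infty\le2^{m+1}\}}.$$
Choose a coordinate $l$ that realizes $\|x\|$, so that $|1-e^{ix_l}|\ge4\|x\|$. The support of $w_m$ meets $O(2^{m(d-1)})$ lattice lines parallel to the basis vector $e_l$. On each such line, $w_m$ has at most four monotone pieces and is at most $2^{-md}$. Summation by parts gives
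$$4\|x\|\,\Big|\sum_kw_m(k)e^{ik\cdot x}\Big|\le\sum_k|w_m(k)-w_m(k-e_l)|\ll2^{-m}.$$
Summing over $j\le m<n$, we get $\big|\sum_{k\in\Lambda}|k|^{-d}\cos k\cdot x\big|\ll2^{-j}/\|x\|\le2$. ∎

### 3.2. Capacity, dimension and decomposition

For $\beta>0$, the $\beta$-potential of $\sigma$ is $U_\beta^\sigma(t)=\int\|t-s\|^{-\beta}d\sigma(s)$, and its $\beta$-energy is $\int U_\beta^\sigma\,d\sigma$. A Borel set has zero $\beta$-capacity if it carries no nonzero measure of finite $\beta$-energy. The class $\mathcal S_\beta$ consists of the measures carried by such a set. The class $\mathcal R_\beta$ consists of the countable sums of mutually singular measures of finite $\beta$-energy.

For $D>0$, call $\sigma$ a *$D$-Frostman measure* if $\sigma(B(t,2^{-n}))\ll2^{-nD}$ for all $t$ and $n$. Such a measure has no atoms and has finite $\beta$-energy for every $\beta<D$. The following standard lemma takes the place of the Kahane decomposition used in [4].

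**Lemma 3.2.** *Given $\sigma$ and $D>0$, there is a Borel partition $\mathbb T^d=N\cup F_1\cup F_2\cup\cdots$ such that $\dim N\le D$ and each $1_{F_i}\sigma$ is $D$-Frostman.*

*Proof.* Let $g(t)$ be the supremum of $\sigma(I)/|I|^D$ over the dyadic cubes containing $t$. Put $N=\{g=\infty\}$ and $F_i=\{i-1\le g<i\}$.

For any $L>0$, the maximal dyadic cubes with $\sigma(I)>L|I|^D$ are disjoint and cover $N$. They satisfy $\sum|I|^D\le\sigma(\mathbb T^d)/L$, so $\dim N\le D$.

A dyadic cube meeting $F_i$ has mass at most $i|I|^D$, and a ball of radius $2^{-n}$ meets at most $3^d$ cubes of generation $n$. So $1_{F_i}\sigma$ is $D$-Frostman. ∎

By Frostman's theorem [13, Chapter 8], a Borel set $E$ has zero $\beta$-capacity if $\dim E<\beta$, and positive $\beta$-capacity if $\dim E>\beta$. Hence
$$\dim^*\sigma<\beta\ \Rightarrow\ \sigma\in\mathcal S_\beta\ \Rightarrow\ \dim^*\sigma\le\beta,\tag{3.4}$$
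$$\dim_*\sigma>\beta\ \Rightarrow\ \sigma\in\mathcal R_\beta\ \Rightarrow\ \dim_*\sigma\ge\beta.\tag{3.5}$$
For the first implication in (3.5), apply Lemma 3.2 with $\beta<D<\dim_*\sigma$. The four classes of Theorem 1.1 are therefore
$$\begin{aligned}\mathcal S_{\theta-}&=\{\dim^*\sigma<\theta\},&\qquad\mathcal S_{\theta+}&=\{\dim^*\sigma\le\theta\},\\ \mathcal R_{\theta+}&=\{\dim_*\sigma>\theta\},&\mathcal R_{\theta-}&=\{\dim_*\sigma\ge\theta\}.\end{aligned}\tag{3.6}$$

## 4. Full action and moments of order $1+h$

The annuli $A_j(t)=\{s:2^{-j-1}<\|s-t\|\le2^{-j}\}$, $j\ge1$, partition $\mathbb T^d\setminus\{t\}$. The idea is to divide the mass of $A_j(t)$ by the single value $Q_j(t)$ before applying Hölder's inequality.

**Lemma 4.1.** *Fix $0<h<1$. For every measure $\sigma$ and all $n,j,t$,*
$$\mathbb E\Big[Q_n(t)\,\big(Q_n\sigma(A_j(t))\big)^h\Big]\ll2^{j\theta h(1+h)}\,\sigma(A_j(t))^h.$$

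*Proof.* Put $A=A_j(t)$, $m=\min(j,n)$ and $V=Q_n(t)Q_m(t)^h$. By Hölder's inequality,
$$\mathbb E\big[Q_n(t)(Q_n\sigma(A))^h\big]=\mathbb E\Big[V\Big(\frac{Q_n\sigma(A)}{Q_m(t)}\Big)^h\Big]\le(\mathbb EV)^{1-h}\Big(\int_A\mathbb E\Big[V\,\frac{Q_n(s)}{Q_m(t)}\Big]d\sigma(s)\Big)^h.$$
The process $R=Q_n/Q_m$ has mean one and is independent of $Q_m$. Thus
$$\mathbb EV=\mathbb E\,Q_m(t)^{1+h},\qquad \mathbb E\Big[V\,\frac{Q_n(s)}{Q_m(t)}\Big]=\mathbb E\big[Q_m(t)^hQ_m(s)\big]\;\mathbb E\big[R(t)R(s)\big].$$
Let $s\in A$. If $n>j$, then $\mathbb E[R(t)R(s)]\ll1$ by (3.2), and otherwise $R=1$. Since $\|t-s\|\le2^{-m}$, (3.1) shows that both displayed quantities are $\ll2^{m\theta h(1+h)}\le2^{j\theta h(1+h)}$. ∎

**Proposition 4.2.** *If $\sigma$ is $D$-Frostman with $D>\theta$, then $\mathbb EQ\sigma=\sigma$ and $\dim_*Q\sigma\ge D-\theta$ a.s.*

*Proof.* Let $0<\beta<D-\theta$, and choose $h\in(0,1)$ with $\beta+\theta(1+h)<D$. Consider the nonlinear energy
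$$W(\nu)=\int\big(U_\beta^\nu\big)^h\,d\nu.$$
Since $\sigma$ has no atoms, $U_\beta^{Q_n\sigma}(t)\le\sum_j2^{(j+1)\beta}Q_n\sigma(A_j(t))$. The subadditivity of $x^h$ and Lemma 4.1 give, uniformly in $n$,
$$\begin{aligned}\mathbb E\,W(Q_n\sigma)&\le\sum_{j\ge1}2^{(j+1)\beta h}\int\mathbb E\Big[Q_n(t)\big(Q_n\sigma(A_j(t))\big)^h\Big]d\sigma(t)\\&\ll\sum_{j\ge1}2^{jh(\beta+\theta(1+h)-D)}<\infty.\end{aligned}\tag{4.1}$$

The kernel $\|t\|^{-\beta}$ is at least $1$, so $W(\nu)\ge\nu(\mathbb T^d)^{1+h}$. Thus the martingale $Q_n\sigma(\mathbb T^d)$ is bounded in $L^{1+h}$, and $\mathbb EQ\sigma(\mathbb T^d)=\sigma(\mathbb T^d)$. By Lemma 2.1(b), $\mathbb EQ\sigma=\sigma$.

Next, $W$ is weakly lower semicontinuous. Indeed, replace the kernel by the continuous kernel $\min(\|t\|^{-\beta},L)$. Weak convergence of measures then implies uniform convergence of potentials, so the resulting functional is weakly continuous. It increases to $W$ as $L\to\infty$.

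By (4.1) and Fatou's lemma, $\mu=Q\sigma$ therefore satisfies $W(\mu)<\infty$ a.s. Then $\mu$ is the sum of its restrictions to the sets $\{i-1\le U_\beta^\mu<i\}$, each of finite $\beta$-energy. So $\mu\in\mathcal R_\beta$, and $\dim_*\mu\ge\beta$ by (3.5). Let $\beta\uparrow D-\theta$ along a sequence. ∎

## 5. Degeneracy and moments of order $1-h$

**Lemma 5.1.** *Fix $0<h<1$. For every measure $\sigma$ and every dyadic cube $I$,*
$$\mathbb E\,(Q\sigma(I))^{1-h}\ll\sigma(I)^{1-h}\,|I|^{\theta h(1-h)}.$$

*Proof.* Let $|I|=2^{-n}$. By Lemma 2.1(b) we may assume $\sigma(I)>0$. The sequence $(Q_m\sigma(I))^{1-h}$ is a nonnegative supermartingale. By Lemma 2.1(c) and Fatou's lemma, it suffices to bound its expectation at $m=n$.

Jensen's inequality for the convex function $x^{-h}$ gives
$$(Q_n\sigma(I))^{-h}\le\sigma(I)^{-1-h}\int_IQ_n(s)^{-h}\,d\sigma(s).$$
Multiply by $Q_n\sigma(I)$ and take expectations:
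$$\mathbb E\,(Q_n\sigma(I))^{1-h}\le\sigma(I)^{-1-h}\int_I\int_I\mathbb E\big[Q_n(t)Q_n(s)^{-h}\big]\,d\sigma(s)\,d\sigma(t).$$
By (3.1) with $p=1-h$, the integrand is $\ll2^{-n\theta h(1-h)}$. ∎

**Proposition 5.2.** *If $\dim^*\sigma<\theta$, then $Q\sigma=0$ a.s. Otherwise $\dim^*Q\sigma\le\dim^*\sigma-\theta$ a.s.*

*Proof.* Take $D>\dim^*\sigma$ and $0<h<1$. Put $\gamma=D-\theta(1-h)$ and $\mu=Q\sigma$.

The measure $\sigma$ is carried by a set of dimension less than $D$. So for each $m\geq1$ there is a deterministic family $\mathcal C_m$ of disjoint dyadic cubes whose union carries $\sigma$, with $\sum_{I\in\mathcal C_m}|I|^D\le2^{-m}$. By Lemma 2.1(b), this union a.s. carries $\mu$. Put
$$Z_m=\sum_{I\in\mathcal C_m}\mu(I)^{1-h}|I|^{h\gamma}.$$
Lemma 5.1 and Hölder's inequality give
$$\mathbb EZ_m\ll\sum_{I\in\mathcal C_m}\sigma(I)^{1-h}|I|^{hD}\le\sigma(\mathbb T^d)^{1-h}\,2^{-mh}.$$
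Hence $\sum_mZ_m<\infty$ a.s.

If $\dim^*\sigma<\theta$, choose $D$ and $h$ so that $\gamma\le0$. Then $\mu(\mathbb T^d)^{1-h}\le Z_m\to0$.

Otherwise $\gamma>0$. Call a cube *heavy* if $\mu(I)>|I|^\gamma$, and *light* if not. Since $\min(x,y)\le x^{1-h}y^h$,
$$\sum_m\ \sum_{I\in\mathcal C_m\text{ light}}\mu(I)+\sum_m\ \sum_{I\in\mathcal C_m\text{ heavy}}|I|^\gamma\le\sum_mZ_m<\infty.$$
Let $E$ be the set of points that lie in a heavy cube of $\mathcal C_m$ for infinitely many $m$. The first sum is finite, so $E$ carries $\mu$ by the Borel–Cantelli lemma. The second sum is finite, so $\dim E\le\gamma$. Let $D\downarrow\dim^*\sigma$ and $h\downarrow0$ along sequences. ∎

## 6. Image and kernel of $\mathbb EQ$

Given $\sigma$ and $D>\theta$, take the partition of Lemma 3.2. By Lemma 2.1(c) and Proposition 4.2, for every $i$,
$$1_{F_i}\,\mathbb EQ\sigma=1_{F_i}\sigma,\qquad\dim_*(1_{F_i}Q\sigma)\ge D-\theta\quad\text{a.s.}\tag{6.1}$$

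*Proof of Theorem 1.1.* We check the four inclusions in the form given by (3.6).

If $\dim^*\sigma<\theta$, then $\mathbb EQ\sigma=0$ by Proposition 5.2.

If $\mathbb EQ\sigma=0$, then (6.1) shows that $N$ carries $\sigma$. So $\dim^*\sigma\le D$ for every $D>\theta$.

If $\dim_*\sigma>\theta$, choose $\theta<D<\dim_*\sigma$. Then $\mathbb EQ\sigma(N)\le\sigma(N)=0$, and (6.1) gives $\mathbb EQ\sigma=\sigma$.

Finally, let $\sigma=\mathbb EQ\nu$ and let $E$ be a Borel set with $\dim E<\theta$. By Lemma 2.1(c) and Proposition 5.2, $\sigma(E)=\mathbb EQ(1_E\nu)(\mathbb T^d)=0$. So $\dim_*\sigma\ge\theta$. ∎

*Proof of Theorem 1.2.* Proposition 5.2 gives part 1 and the last inequality in part 2.

Suppose $\dim_*\sigma>\theta$. Then $\mathbb EQ\sigma=\sigma\ne0$, so $Q\sigma\ne0$ a.s. by Lemma 2.1(d). This implies $\dim_*Q\sigma\le\dim^*Q\sigma$. For $\theta<D<\dim_*\sigma$ we have $Q\sigma(N)=0$ a.s., so (6.1) gives $\dim_*Q\sigma\ge D-\theta$ a.s. Let $D\uparrow\dim_*\sigma$ along a sequence. ∎

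## 7. Random trigonometric series

Take $d=1$, $Y_k=1$ and $|\alpha|<2$, so that $\theta=\alpha^2/4<1$. The normalized Lebesgue measure $\lambda$ is $1$-Frostman, hence $\mathbb EQ\lambda=\lambda$ by Proposition 4.2. The formula
$$\mathbb E_{\mathcal Q}F=\mathbb E\int F(t,\omega)\,dQ\lambda(t)$$
therefore defines a probability $\mathcal Q$, the Peyrière measure. From this point the deduction is essentially that of [4], and we include it for completeness.

**Theorem 7.1.** *Let $S_N=\sum_{k=1}^Nk^{-1/2}\cos(kt+\omega_k)$. Almost surely, $S_N/\log N\to\alpha/2$ for $Q\lambda$-almost every $t$. For every $\eta>0$,*
$$\lim_{N\to\infty}\frac1{\log N}\log\mathcal Q\Big\{\Big|\frac{S_N}{\log N}-\frac\alpha2\Big|>\eta\Big\}=-\eta^2.$$

*Proof.* For Borel $A$, the martingale $Q_n\lambda(A)$ converges to $Q\lambda(A)$ in $L^1$, by Lemma 2.1(c) and the $L^{1+h}$ bound of §4. Hence
$$\mathbb E_{\mathcal Q}F=\int\mathbb E\big[F(t,\omega)\,Q_n(t)\big]\,d\lambda(t)$$
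for $F=1_A(t)1_B(\omega_1,\dots,\omega_{2^n})$. By the monotone class theorem, this extends to all bounded measurable functions of $t,\omega_1,\dots,\omega_{2^n}$.

Under $\mathcal Q$, the angles $\xi_k=kt+\omega_k\in\mathbb T$ are thus independent. The density of $\xi_k$ with respect to $\lambda$ is $e^{\alpha_k\cos x-\ell(\alpha_k)}$, where
$$\ell(u)=\log\int e^{u\cos x}\,d\lambda(x)=\frac{u^2}4+O(u^4),\qquad\ell'(u)=\frac u2+O(|u|^3).$$
Since $\mathbb E_{\mathcal Q}\cos\xi_k=\ell'(\alpha/\sqrt k)$, we have $\mathbb E_{\mathcal Q}S_N=\frac\alpha2\log N+O(1)$. The $k$-th term of $S_N$ has variance at most $1/k$, and $\sum_{k\ge2}1/(k\log^2k)<\infty$. Kolmogorov's strong law gives the first assertion.

For each real $u$,
$$\frac{\log\mathbb E_{\mathcal Q}e^{uS_N}}{\log N}=\frac1{\log N}\sum_{k=1}^N\Big[\ell\Big(\frac{\alpha+u}{\sqrt k}\Big)-\ell\Big(\frac\alpha{\sqrt k}\Big)\Big]\longrightarrow\frac{u^2+2\alpha u}4.$$
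The limit is finite and differentiable on $\mathbb R$. By the Gärtner–Ellis theorem [3, §2.3], $S_N/\log N$ satisfies the large deviation principle with speed $\log N$, the rate being the Legendre transform $(x-\alpha/2)^2$ of this limit. The infimum of the rate is $\eta^2$ both on the open set $\{|x-\alpha/2|>\eta\}$ and on its closure. ∎
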